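\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nc}{Notation and Convention}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pn}{\mathbb{P}^{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

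\begin{document}

\title[Vojta's inequality in unbounded degree]{Vojta's inequality in unbounded degree for very general log projective spaces over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve and $D\subset\Pn\times C$ a very general divisor of degree $d$ on the fibers. Given $\epsilon>0$, for all but finitely many $(n,d)$ with $d\geq n+2$ we prove Vojta's truncated inequality, for points of arbitrary degree, up to the factor $3-2(n+1)^2/d^2+\epsilon$. In particular the inequality obtained by Abe for $d>(3n+3)/2$ holds outside a proper closed subset for all but finitely many $(n,d)$ with $d\geq n+3$.
\end{abstract}
\maketitle

\section{Introduction and Main result}

We bound the degree of a curve in $\Pn\times C$ by its genus and the number of points in which it meets a very general divisor. The aim is to come close to the coefficients predicted by Vojta.

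\subsection{Vojta's conjecture over function fields}

Let $C$ be a smooth complex projective curve, $S\subset C$ a finite set, and $D$ a normal crossing divisor on $X=\Pn\times C$. An integral curve in $X$ is \emph{vertical} if it lies in a fiber of $X\to C$. Let $Y\not\subset D$ be a non-vertical integral curve, of degree $e$ over $C$, with normalization $\nu:\widetilde Y\to X$. For a line bundle $\mathcal M$ on $X$ put $h_{\mathcal M}(Y)=\frac1e\deg\nu^*\mathcal M$, and write $h$ for $h_{\cO_{\Pn}(1)}$. Put
\[
N^{(1)}_S(D,Y)=\frac{|\nu^{-1}(D\setminus(\Pn\times S))|}{e},\qquad
d_C(Y)=\frac{2g(\widetilde Y)-2}{e}-(2g(C)-2).
\]
Both numbers are non-negative. The function field form of Vojta's conjecture (\cite{Voj}, \cite[Conjecture 1.4]{Abe}) predicts, for $\cA$ ample and $e$ bounded, that
\begin{equation}\label{eq-vojta}
h_{K_X+D}(Y)\leq N^{(1)}_S(D,Y)+d_C(Y)+\epsilon h_{\cA}(Y)+O(1)
\end{equation}
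outside a proper closed subset. If $D$ has degree $d$ on the fibers, the left side is $(d-n-1)h(Y)$ plus a constant.

For arbitrary pairs the bound on $e$ cannot be dropped; see \cite{AuCG} and \cite{Lev}. For instance, the modular curves in $(\PP^1\setminus\{0,1,\infty\})^n$ are Zariski dense. Their cyclic covers $w^m=z_1$, mapped to $C=\PP^1$ by $w$, force a factor $n$ in front of $N_S^{(1)}+d_C$.

\subsection{Earlier work}

For relative dimension one, \eqref{eq-vojta} is a theorem of Yamanoi \cite{Y}, also proved by McQuillan; a recent proof is in \cite{Curv}. For a constant very general $D$, Chen \cite{Ch} and Pacienza and Rousseau \cite{PR} obtained the coefficient $d-2n$ in place of $d-n-1$. Chen, Riedl and Yeong \cite{CRY} treated $d=2n$.

The closest result to ours is due to Abe \cite[Theorem 1.5]{Abe}. For very general $D\subset X$ with $d>\frac{3n+3}{2}$, he proves that
\begin{equation}\label{eq-abe}
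h(Y)\leq N^{(1)}_S(D,Y)+d_C(Y)+c_0
\end{equation}
unless $Y$ lies in the closure of the union of the vertical lines meeting $D$ in at most two points. His constant $c_0$ is explicit, and $e$ is arbitrary.

OpenAI has announced a proof of Vojta's conjecture for points of bounded degree over number fields, together with a geometric inequality; see the accounts in \cite{ZZ} and \cite{GHX2}, and \cite[\S1.2]{GHX1} for an announcement by Alp\"oge. We do not use these results. By the example above, the estimates below are not instances of a statement valid for all pairs.

\subsection{Main result}

Let $V=\mathrm H^0(\Pn,\cO(1))$. Let $\cL$ be a line bundle of degree $l$ on $C$, generated by a subspace $W\subset \mathrm H^0(C,\cL)$. Let $\Sigma$ be the projective space of lines in $S^dV\otimes W$, and let $D_\sigma\subset X$ be the divisor defined by $\sigma\in\Sigma$. For real numbers $a,b$, let $\bE_\sigma(a,b)$ be the Zariski closure of the union of the vertical integral curves $\Gamma\not\subset D_\sigma$ such that
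\[
\deg\Gamma\leq b\quad\text{and}\quad
2g(\widetilde\Gamma)-2+|\nu_\Gamma^{-1}(D_\sigma)|<a\deg\Gamma .
\]
For $a=1$ the lines among these are exactly the lines in Abe's theorem. If $a\leq d-n-1$ and $\sigma$ is general, then $\bE_\sigma(a,b)\neq X$ (Lemma \ref{lem-proper}). Put
\[
\Theta(v)=1+4v-2v^2=3-2(1-v)^2\qquad(0\leq v\leq1).
\]

\begin{thm}\label{thm-main}
For every $\epsilon>0$ there is a constant $A$, depending only on $\epsilon$, with the following property. Assume that $d\geq A$ and $1\leq a\leq d-n-1$, and let $\sigma\in\Sigma$ be very general. Then every non-vertical curve $Y\not\subset D_\sigma$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $a\,h(Y)\leq\bigl(\Theta(a/d)+\epsilon\bigr)\bigl(N^{(1)}_S(D_\sigma,Y)+d_C(Y)+|S|+2g(C)\bigr)$;
\item[(ii)] $h(Y)\leq Adl$;
\item[(iii)] $Y\subset\bE_\sigma\bigl(a,\frac{Ad}{d-n-1}\bigr)$.
\end{enumerate}
\end{thm}

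\begin{cor}\label{cor-main}
Let $\sigma$ be very general. The following inequalities hold for all non-vertical $Y$ not contained in a proper closed subset of $X$. Neither this subset nor the additive constant depends on $e$.
\begin{enumerate}
\item For all but finitely many $(n,d)$ with $d\geq n+3$, the inequality \eqref{eq-abe} holds with $c_0=Adl+|S|+2g(C)$, where $A$ is an absolute constant.
\item Let $\epsilon>0$. For all but finitely many $(n,d)$ with $d\geq n+2$,
\[
h_{K_X+D_\sigma}(Y)\leq\Bigl(3-\frac{2(n+1)^2}{d^2}+\epsilon\Bigr)\bigl(N^{(1)}_S(D_\sigma,Y)+d_C(Y)\bigr)+O(1).
\]
\item For every $\epsilon>0$ there is $\theta>0$ such that, whenever $n+2\leq d\leq(1+\theta)n$,
\[
h_{K_X+D_\sigma}(Y)\leq(1+\epsilon)\bigl(N^{(1)}_S(D_\sigma,Y)+d_C(Y)\bigr)+O(1).
\]
\end{enumerate}
\end{cor}

No factor smaller than $1$ is possible in (2) or (3), and \eqref{eq-abe} fails for $d\leq n+1$ whatever the exceptional set (Proposition \ref{prop-sharp}). We do not obtain the factor $1+\epsilon$ in all degrees, and we do not compute $A$; see \S\ref{subsection-open}.

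\subsection{Outline of Proof of Theorem \ref{thm-main}}

We start from the method of Clemens, Ein and Voisin (\cite{Cl}, \cite{E}, \cite{Voi}). A curve $Y$ violating (i) deforms with $\sigma$, and this yields a negative quotient of the bundle $M_d$ of forms of degree $d$ vanishing at the moving point $x$ of $Y$. Voisin, Clemens and Ran \cite{CR}, and Abe extract a line from such a quotient and then deform the line as well; see also the scrolls of Coskun and Riedl \cite{CoR}. Heights of similar moving subspaces appear in \cite{GHX1}.

For $d$ near $n$ no line is available. We deform pieces of Harder--Narasimhan filtrations instead. This produces many forms of small height vanishing at $x$. B\'ezout's theorem then puts $x$ on a curve $Z$ of small height, defined over the function field of $Y$. If $Z$ meets $D_\sigma$ in few points, (iii) holds. Otherwise we apply the Milnor--Wood inequality to the pointed curve $Z$. Its degenerate fibers are the source of the factor $\Theta$.

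\subsection{Organization of the paper}

Section \ref{section-prelim} collects facts on slopes, heights and the Milnor--Wood inequality. Section \ref{section-setting} states an asymptotic form of the main result, Theorem \ref{thm-core}, and Proposition \ref{prop-curve} on the existence of $Z$. The proposition is proved in Section \ref{section-curve} and the theorem in Section \ref{section-core}. Theorem \ref{thm-main} and Corollary \ref{cor-main} are deduced in Section \ref{section-main}. Section \ref{section-remarks} discusses sharpness.

\begin{nc}
In Sections \ref{section-prelim}--\ref{section-core}, $Y$ is a smooth projective curve with function field $K$, and $x:Y\to\Pn$ is a morphism with $\sh:=\deg x^*\cO(1)>0$.
\begin{itemize}
\item A \emph{bundle} is a vector bundle on some finite cover of $Y$, identified with its pull-backs. An \emph{element} of a bundle is an element of its generic fiber over $\overline K$. A \emph{line} in a bundle is a subbundle of rank one.
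\item Degrees of bundles and intersection numbers over a cover of degree $m$ are divided by $m\sh$. Thus $\cO(1):=x^*\cO_{\Pn}(1)$ has degree $1$. We write $f$ for the pull-back of a class of degree $1$ on $Y$.
\item $X_0,\dots,X_n$ is a basis of $V$. We write $V_j$ for $S^jV$ and for the trivial bundle with this fiber, and $M_j=\Ker(V_j\to\cO(j))$.
\end{itemize}
\end{nc}

\section{Preliminaries}\label{section-prelim}

\subsection{Slopes}

The \emph{slopes} of a bundle are those of its Harder--Narasimhan filtration. The filtration is compatible with finite covers, and slopes add under tensor products. A bundle is nef exactly when $\mu_{\min}\geq0$ (see \cite[\S6.4]{Laz}). There is no non-zero map $E\to E'$ if $\mu_{\min}(E)>\mu_{\max}(E')$. We often use that a subsheaf of a nef bundle $E$ has degree at most $\deg E$, and that a subsheaf of a trivial bundle has degree at most $0$.

\begin{lem}\label{lem-lines}
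If $\mu_{\min}(E)>c$, the lines of degree $>c$ are Zariski dense among the lines of $E$. In particular every non-zero bundle contains lines of degree arbitrarily close to $\mu_{\max}$.
\end{lem}
\begin{proof}
We may assume that $c$ is rational. Let $H$ be the class of $\cO(1)$ on the projective bundle of lines in $E$. For rational $c'$ with $c<c'<\mu_{\min}(E)$, the class $H+c'f$ is not big, since $\mu_{\max}(S^kE^*)<-kc'$. As $H$ is relatively ample, $H+cf$ is not pseudo-effective. By \cite[Theorem 0.2]{BDPP} it has negative degree on a covering family of curves. These curves are not in fibers, and they define the required lines. The last assertion follows by considering the maximal destabilizing subbundle.
\end{proof}

Put $\mu:=-\mu_{\min}(M_1)$. Since $M_1\subset V_1$ has rank $n$ and degree $-1$, and $M_j$ is a quotient of $V_{j-1}\otimes M_1$, we have
\begin{equation}\label{eq-mu}
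1/n\leq\mu\leq1,\qquad\mu_{\min}(M_j)\geq-\mu .
\end{equation}
Since $x^*T_{\Pn}=M_1^*(1)$ and $M_1^*$ is nef, a subsheaf of $x^*T_{\Pn}$ of rank $m$ has degree at most $m+1$.

For $\eta>0$, let $I_j(\eta)\subset M_j$ be the largest subbundle with all slopes $>-\eta$. It is defined on $Y$ itself. Put $Q_j(\eta)=M_j/I_j(\eta)$.

\begin{lem}\label{lem-HN}
\begin{enumerate}
\item $V_i\cdot I_j(\eta)\subset I_{i+j}(\eta)$.
\item $\eta\rk Q_j(\eta)\leq-\deg Q_j(\eta)\leq j$.
\item Every quotient bundle $Q$ of $M_j$ has $\deg Q\geq\deg Q_j(\eta)-\eta\rk Q$.
\end{enumerate}
\end{lem}
\begin{proof}
The slopes of $Q_j(\eta)$ are $\leq-\eta$, and $\deg I_j(\eta)\leq0$. This gives (1) and (2). In (3), the image of $I_j(\eta)$ in $Q$ has degree $\geq-\eta\rk Q$. Its cokernel is a quotient of $Q_j(\eta)$, so has degree $\geq\deg Q_j(\eta)$.
\end{proof}

\subsection{Heights}

The height $\hgt P\geq0$ of a non-zero form $P\in V_j$ is minus the degree of the line it spans. It is additive in products by Gauss's lemma, and it does not increase under partial differentiation.

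Let $Z\subset\PP^n_{\overline K}$ be an integral curve. Let $\cZ$ be its closure over a cover of $Y$ on which it is defined, and let $H$ be the hyperplane class. Put $\hgt Z=H^2\cdot\cZ$. For a plane curve this is the height of its equation. A linear projection with constant coefficients that does not contract $Z$ increases neither the degree nor the height.

\begin{lem}\label{lem-bezout}
Suppose that $Z$ passes through $x$ and has degree $\delta$ and height $t$. Let $I_{Z,j}\subset M_j$ consist of the forms vanishing on $Z$. Then all slopes of $M_j/I_{Z,j}$ are at most $(jt-1)/\delta$.
\end{lem}
\begin{proof}
A line of degree $c$ gives an effective Cartier divisor of class $jH-cf$ on $\cZ$ containing the section $x$. Intersecting with the nef class $H$ gives $jt-c\delta\geq1$. Now apply Lemma \ref{lem-lines}.
\end{proof}

\subsection{The Milnor--Wood inequality}

Let $Z$ be a smooth projective geometrically connected curve of genus $\gamma$ over $K$. Let $P$ be a reduced divisor with $2\gamma-2+\deg P>0$, and let $x\in Z(K)\setminus P$. Over a cover $Y'$ of $Y$, the pointed curves $(Z,P)$ and $(Z,P+x)$ have stable models $\cC$ and $\cC^+$. The line bundle $\omega_{\cC/Y'}(P)$ is nef, and
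\[
\psi(P):=\omega_{\cC/Y'}(P)\cdot x=-(x^2)_{\cC^+}
\]
is the degree of the cotangent line at $x$ on $\cC^+$; see \cite[Chapters X and XIV]{ACG}. For surface bundles the next bound goes back to Morita \cite{Mo}; see also \cite{BKM}. We include a proof that allows degenerate fibers.

\begin{prop}\label{prop-MW}
If $(Z,P+x)$ has good reduction outside a non-empty finite set $T\subset Y$, then $\sh\,\psi(P)\leq\max\{0,\,2g(Y)-2+|T|\}$.
\end{prop}
\begin{proof}
The points of $P$ and the $3$-torsion of the Jacobian become rational on a cover unramified outside $T$. Such a cover multiplies $2g(Y)-2+|T|$ by its degree, so we may assume that $\cC^+$ exists over $Y$. Let $Y^\circ$ be the complement of small open discs around the points of $T$.

Give the fibers of $\cC^+\setminus P$ over $Y^\circ$ a continuous family of complete hyperbolic metrics of finite area, not necessarily conformal. Geodesic rays identify the circle of directions at $x(y)$ with the circle at infinity of the universal cover of the fiber based at $x(y)$. The latter circle is locally constant in $y$. Hence the circle bundle of $x^*T_{\cC^+/Y}$ is flat over $Y^\circ$, with holonomy in $\mathrm{Homeo}^+(S^1)$.

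The space of such metrics on a fiber is contractible, so we may prescribe the family over $\partial Y^\circ$. Over a removed disc the family of curves is differentiably trivial outside collars of the vanishing cycles, with $x$ a constant section. Over the boundary circle the collars are glued by powers of Dehn twists. In the punctured fiber, let $F_0$ be the component of the complement of the collars that contains $x$. By stability, no vanishing cycle is null-homotopic in the punctured fiber, and $F_0$ is a punctured disc, an annulus, or a surface of negative Euler characteristic. So there is a hyperbolic metric for which the collars are rotationally symmetric and some geodesic ray from $x$ stays in $F_0$. The ray goes up the cusp in the first case, and runs around a closed geodesic in the others. Twisting the collars gradually gives metrics over the boundary circle that are constant on $F_0$. The ray is then a flat section over this circle, and it extends continuously over the disc.

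Consequently the holonomies along standard generators of $\pi_1(Y^\circ)$ have lifts $a_i,b_i,c_j$ to $\mathbb R$ such that each $c_j$ has a fixed point and $\prod[a_i,b_i]\prod c_j$ is the translation by the Euler number $\pm\sh\,\psi(P)$. The translation number is invariant under conjugation, changes sign under inversion, and is additive up to an error of at most $1$ (cf.\ \cite{W}). Omitting the last $c_j$ gives an element with translation number $\pm\sh\,\psi(P)$. It is a product of $2g(Y)+|T|-1$ elements $a_i$, $b_ia_i^{-1}b_i^{-1}$, $c_j$ whose translation numbers sum to zero. The inequality follows.
\end{proof}

\section{Setting}\label{section-setting}

For each triple $(C,\cL,W)$ fix a countable algebraically closed field of definition $k_0\subset\CC$. Call $\sigma\in\Sigma$ \emph{generic} if it lies in no proper closed subset defined over $k_0$. A very general point is generic.

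Let $\sigma$ be generic and $1\leq a\leq d-n-1$. Let $(x,\pi):Y\to\Pn\times C$ be the normalization of a non-vertical curve not contained in $D_\sigma$, with $\sh>0$ and $e=\deg\pi$. Let $T_0\subset Y$ be the set-theoretic inverse image of $D_\sigma$. Put
\[
\kappa=d-n-1,\qquad
\chi=\frac{2g(Y)-2+|T_0|+2e}{\sh}\geq0,\qquad
\lambda=\frac{le}{\sh}.
\]
Fix $\epsilon>0$. We consider a sequence of such data, in which everything except $\epsilon$ may vary, satisfying
\begin{equation}\label{eq-bad}
d\to\infty,\qquad d\lambda\to0,\qquad\chi<\frac{a}{\Theta(a/d)+\epsilon}.
\end{equation}
The index is suppressed, the symbols $O$ and $o$ refer to the sequence, and we pass to subsequences freely.

\begin{thm}\label{thm-core}
Along a subsequence, the image of $Y$ lies in $\bE_\sigma(a,bd/\kappa)$ for a fixed number $b$.
\end{thm}

The main step is the following.

\begin{prop}\label{prop-curve}
Along a subsequence, there is a geometrically integral curve $Z\subset\PP^n_K$ having $x$ as a smooth point, whose degree $\delta$ and height $t$ satisfy
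\begin{equation}\label{eq-Z}
\delta=O(d/\kappa),\qquad dt\leq2\chi/d+o(1),\qquad\delta t=o(1).
\end{equation}
\end{prop}

\section{Proof of Proposition \ref{prop-curve}}\label{section-curve}

\subsection{Deforming $Y$}

For $g\in M_j$ we write $dg_x=\sum_i(\partial g/\partial X_i)(x)X_i$. This is an element of $M_1=x^*\Omega_{\Pn}(1)$. We regard elements of $V^*$ as derivations of the ring $\bigoplus V_j$.

\begin{lem}\label{lem-deform}
Let $J\subset M_j$ be a subbundle defined on $Y$ itself. There are a bundle $\cT$ on $Y$ and maps $\xi:\cT\to x^*T_{\Pn}$ and $\zeta:\cT\to\Hom(J,V_j/J)$ with the following properties.
\begin{enumerate}
\item $(\zeta(v)g)(x)=-dg_x(\xi(v))$. In particular $\zeta(\Ker\xi)\subset\Hom(J,M_j/J)$.
\item For $z\in M_1$ and $\partial\in V^*$ there is $v\in\Ker\xi$ with $\zeta(v)g=z\,\partial g\bmod J$ for all $g\in J$.
\item Let $\cI$ be a quotient bundle of $\cT$, of rank $r$, through which $\xi$ factors. Then $M_d$ has a quotient bundle of rank at most $r$ and degree at most $\chi-d+\deg\cI+r\lambda$.
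\end{enumerate}
\end{lem}
\begin{proof}
Represent $\sigma$ by $F\in V_d\otimes W$ with coordinates algebraically independent over $k_0$. Spread out $(Y,x,\pi,T_0,J)$ over a smooth $k_0$-variety $U_0$ that is smooth over $V_d\otimes W$. Extend scalars to $\CC$ and translate the family by $\mathrm{GL}(V)$. We get a smooth family $\cY\to U=\mathrm{GL}(V)\times U_0$ with fiber $Y$ over a point $u$. The section $s=F(x,\pi)$ extends to $\cY$. After shrinking $U_0$, its reduced zero divisor $\cD_\cY$ is \'etale over $U$. Put
\[
\cT=\Ker\bigl(T_\cY(-\log\cD_\cY)|_Y\to\pi^*T_C\bigr).
\]
The bundle $T_\cY(-\log\cD_\cY)|_Y$ is an extension of a trivial bundle by $T_Y(-T_0)$. Hence $\deg\cT\geq-\chi$, and $\cT$ is a subsheaf of full rank of $T_{U,u}\otimes\cO_Y$.

Let $\xi$ be the differential of $x$. Let $\zeta$ be obtained by differentiating sections of the extension of $J$. Differentiating $g(x)=0$ gives (1). The vector fields of the $\mathrm{GL}(V)$-action lie in $\cT$, and the endomorphism $z\partial$ preserves $M_1$. This gives (2).

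For (3), map $(w,c)\in T_{U,u}\oplus\CC$ to $\dot F_w-cF$, where $\dot F_w\in V_d\otimes W$ is the image of $w$. This gives a surjection $(T_{U,u}\oplus\CC)\otimes\cO_Y\to V_d\otimes\pi^*\cL$. Its kernel $\mathcal K$ is the sum of a trivial bundle and copies of $\Ker(W\otimes\cO_Y\to\pi^*\cL)$, so its slopes are $\geq-\lambda$. The inverse image $\widetilde M$ of $M_d\otimes\pi^*\cL$ has degree $-d-\lambda$ and the same rank as $\cT$.

If $v$ is a local section of $\Ker\xi$, then $v(s)=\dot F_v(x,\pi)$. The quotient $v(s)/s$ is regular because $v$ is logarithmic. Thus $v\mapsto(v,v(s)/s)$ embeds $\Ker\xi$ in $\widetilde M$. The quotient of $\widetilde M$ by $\Ker(\cT\to\cI)$ has rank $r$ and degree at most $\chi-d+\deg\cI$. Dividing it by the image of $\mathcal K$ raises the degree by at most $r\lambda$. Finally divide by the torsion and tensor with $\pi^*\cL^{-1}$.
\end{proof}

Taking $\cI=\xi(\cT)$ and using \eqref{eq-mu}, we obtain
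\begin{equation}\label{eq-trivial}
\kappa-\chi\leq n\mu+n\lambda\leq n+n\lambda .
\end{equation}
The function $v/\Theta(v)$ increases on $[0,1]$, and it takes the values $6/25$ at $2/3$ and $1/3$ at $1$. So \eqref{eq-bad} gives $\chi\leq d/3$, and then \eqref{eq-trivial} gives $\kappa\leq2d/3+o(d)$. Moreover $\kappa-\chi\geq\epsilon_0\kappa$, where $\epsilon_0=\epsilon/(1+\epsilon)$. Using \eqref{eq-bad} and \eqref{eq-trivial} once more, we get
\begin{equation}\label{eq-sizes}
d=O(n),\qquad\chi\leq\tfrac{6}{25}d+o(d),\qquad1/\mu=O(d/\kappa).
\end{equation}
We may assume that either $n\mu\to\infty$ or $n\mu=O(1)$.

Put $\Phi(\eta)=-\deg Q_d(\eta)$. Let $\cI'$ be a quotient bundle of $\Ker\xi$. Apply Lemma \ref{lem-deform} (3) to $\cT/\Ker(\Ker\xi\to\cI')$, and then Lemma \ref{lem-HN} (3). The result is
\begin{equation}\label{eq-Phi}
\Phi(\eta)\geq\epsilon_0\kappa-\deg\cI'-(\eta+\lambda)(n+\rk\cI').
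\end{equation}

\subsection{A very negative quotient}

\begin{lem}\label{lem-large}
There is a fixed $c>0$ such that $\Phi(c\mu)\to\infty$ along a subsequence.
\end{lem}
\begin{proof}
\emph{Case 1: $n\mu\to\infty$.} Take $J=I_1(\mu)$. The quotient $M_1/J$ is semistable of slope $-\mu$ and rank $m\geq1$. By Lemma \ref{lem-deform} (2), the image $\cI'$ of $\Ker\xi$ in $\Hom(J,M_1/J)$ has full rank $m(n-m)$. So
\[
\deg\cI'\leq\deg\Hom(J,M_1/J)=m-mn\mu .
\]
By \eqref{eq-Phi}, $\Phi(\mu/4)\geq m(n\mu/2-1-2n\lambda)\to\infty$.

\emph{Case 2: $n\mu=O(1)$.} Suppose, for a contradiction, that $\Phi(c/n)$ is bounded for every fixed $c>0$. Put $\eta=\epsilon_0/2n$, $J=I_d(\eta)$, $Q=Q_d(\eta)$ and $J'=I_d(\eta/2)\subset J$. By \eqref{eq-Phi} with $\cI'=0$,
\begin{equation}\label{eq-lower}
\Phi(\eta)\geq\epsilon_0/2-o(1).
\end{equation}
By Lemma \ref{lem-HN} (2), $J'$ has corank $O(n)$ in $V_d$. Let $\cI'$ be the image of $\Ker\xi$ in $\Hom(J',Q)$. Its slopes are at most $-\eta/2$. Hence \eqref{eq-Phi}, applied with $\eta/4$, gives $\rk\cI'=O(n)$.

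For $\phi\in Q^*$ consider the pairing
\[
B_\phi:V_1\times M_{d-1}\to\overline K,\qquad(z,P)\mapsto\phi(zP).
\]
Let $k$ be the maximum of the ranks of these pairings. We claim that $k=O(1)$. Take $\phi$ of rank $k$ and extend it to a linear form on $V_d$. The forms $\phi_z=\phi(z\,\cdot)\in V_{d-1}^*$, for $z\in M_1$, span a space of dimension at least $k-1$. In the polynomial ring $\bigoplus V_j^*$ of differential operators with constant coefficients, the product $\phi_z\partial$ is the form $g\mapsto\phi(z\,\partial g)$. By Lemma \ref{lem-deform} (2), the restrictions of these products to $J'$ span a space of dimension at most $\rk\cI'$. So the products themselves span a space of dimension $O(n)$. On the other hand, the multiples of $k'$ independent forms by $n+1$ variables span a space of dimension at least $k'(n+1)-\binom{k'}2$. Indeed, we may take the leading monomials distinct, and two of them have at most one common multiple of the next degree. Taking $k'=\min\{k-1,n\}$ proves the claim.

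By Lemma \ref{lem-lines}, choose $\phi_0$ of rank $k$ that spans a line of positive degree. Let $\mathfrak b\subset V_1$ be the left kernel of $B_{\phi_0}$. Then $V_1/\mathfrak b$ has rank $k$ and embeds in a negative twist of $M_{d-1}^*$. So $\deg V_1/\mathfrak b\leq k\mu$. The image of $M_1$ in $V_1/\mathfrak b$ has degree at least $-k\mu$. Therefore the cokernel of $\mathfrak b\to\cO(1)$ has degree at most $2k\mu<1$. It follows that the image of $\mathfrak b\to\cO(1)$ is a line bundle $\cN$ of degree at least $1-2k\mu$.

Since the rank of $B_{\phi_0}$ is maximal, every $B_\phi$ vanishes on the product of the two kernels of $B_{\phi_0}$. Otherwise some $(k+1)$-minor of $B_{\phi_0+s\phi}$ would have a non-zero term linear in $s$. The right kernel contains $\mathfrak bM_{d-2}$, so $\mathfrak b^2M_{d-2}\subset J$. Choose $g\in\mathfrak b$ with $g(x)\neq0$. Modulo $\mathfrak b^2M_{d-2}$, the factors of a product $b_1b_2P\in\mathfrak b^2V_{d-2}$ can be replaced one at a time, starting with $P$, by scalar multiples of powers of $g$. Thus the image of $\mathfrak b^{\otimes2}\otimes V_{d-2}$ in $V_d/J$ has rank one, and evaluation at $x$ identifies it with $\cN^2(d-2)$. As $V_d/J$ is nef of degree $d-\Phi(\eta)$, we get $\Phi(\eta)\leq4k\mu=o(1)$. This contradicts \eqref{eq-lower}.
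\end{proof}

\subsection{Forms of small height}

\begin{lem}\label{lem-small}
There is a subbundle $I\subset M_d$ such that $\rho:=\rk V_d/I=O(d/\mu)$ and $\deg I\geq-\alpha$, where $0<\alpha\leq\chi+o(d)$.
\end{lem}
\begin{proof}
Let $\eta=c\mu$ be as in Lemma \ref{lem-large}. Put $k=\lfloor\Phi(\eta)/3\rfloor\leq d/3$ and $\beta=\mu/k=o(\mu)$. Let $G\subset V_2/I_2(\eta)$ be the largest subbundle with slopes $>\beta$, and let $J\subset V_2$ be its inverse image.

We first show that $J\subset M_2$. If not, Lemma \ref{lem-lines} gives a line $\cN\subset G$ of degree $>\beta$ that does not vanish at $x$. By Lemma \ref{lem-HN} (1), multiplication defines a non-zero map $\cN^k\otimes V_{d-2k}\to V_d/I_d(\eta)$. The subbundle $\cN^k\otimes M_{d-2k}$ has positive slopes and maps into $Q_d(\eta)$, so it maps to zero. Hence $\cN^k(d-2k)$ embeds in a nef bundle of degree $d-\Phi(\eta)<d-2k$, which is impossible.

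Put $\cA=V_2/J$ and $r=\rk\cA$. Then $r=O(1/\mu)=O(n)$ by Lemma \ref{lem-HN} (2), and the slopes of $\cA$ lie in $[0,\beta]$. Call $g\in M_2$ \emph{small} if $g\neq0$ and $\hgt g\leq2\beta$. Small quadrics lie in $I_2(\eta)\subset J$, because $2\beta<\eta$.

Put $m=\lceil2\sqrt r\,\rceil=o(n)$, and let $V'\subset V$ be spanned by $m$ of the coordinates. The bundle $J\cap S^2V'$ has rank at least $r$ and degree at least $-\deg\cA\geq-r\beta$. So it contains a small quadric $g$. If $dg_x=0$, replace $g$ by $X_i\,\partial g$, where $X_i(x)\neq0$ and $\partial g$ is a non-zero partial derivative. In either case we have a small quadric whose differential at $x$ is a non-zero element of $V'\otimes\overline K$. Since $V'$ is arbitrary, the differentials of small quadrics span a subspace of codimension less than $m$ in $V\otimes\overline K$. Choose small quadrics $g_1,\dots,g_p$, with $p\leq n$, whose differentials form a basis of this subspace. Let $\cN_i$ be the line spanned by $g_i$.

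Apply Lemma \ref{lem-deform} to $J$, and let $\cI$ be the image of
\[
(\xi,\zeta):\cT\to x^*T_{\Pn}\oplus\bigoplus_{i=1}^p\Hom(\cN_i,\cA).
\]
Its rank is at most $n+nr=O(d/\mu)$. Its projection to the second summand has degree at most $3\beta nr=o(d)$. By Lemma \ref{lem-deform} (1), the kernel of this projection is a subsheaf of $x^*T_{\Pn}$ of rank at most $m$, so it has degree at most $m+1=o(d)$. Finally $\lambda\rk\cI=o(d)$. Lemma \ref{lem-deform} (3) gives a quotient $M_d/I$ of rank $O(d/\mu)$ and degree at most $\chi-d+o(d)$.
\end{proof}

\subsection{A plane curve through the generic projection of $x$}

Let $s_{ki}$ ($0\leq k\leq3$, $0\leq i\leq n$) be indeterminates, and put $u_k=\sum_is_{ki}X_i$. We extend scalars to an algebraic closure $\CC'$ of $\CC(s_{ki})$. This field is isomorphic to $\CC$, so Section \ref{section-prelim} applies over it. The derivations $\partial/\partial s_{ki}$ act on the structure sheaf of $Y_{\CC'}$.

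Fix homogeneous coordinates $x_i\in K$ of $x$. For $N=2$ or $3$, let $x'=(u_0(x),\dots,u_N(x))$. It defines a map to $\PP^N$ with $x'^*\cO(1)=\cO(1)$. We write $V_j'$ and $M_j'$ for the corresponding bundles of forms in $u_0,\dots,u_N$. Let $K(s)$ be the field generated over $K$ by the $s_{ki}$ with $k\leq2$.

\begin{lem}\label{lem-plane}
There is an absolutely irreducible form $R\in K(s)[u_0,u_1,u_2]$ with $R(x')=0$ whose degree $\delta$ and height $t$ satisfy \eqref{eq-Z}.
\end{lem}
\begin{proof}
For $j\leq d$ put $I_j'=\{P\in V_j'\mid u_0^{d-j}P\in I\}\subset M_j'$. The quotient $V_j'/I_j'$ embeds in the nef bundle $V_d/I$. So $I_j'$ has corank at most $\rho$ in $V_j'$ and degree at least $-\alpha$. We first construct an integral curve $Z'\subset\PP^N$ through $x'$, of degree $\delta'$ and height $t'$, such that
\begin{equation}\label{eq-Zprime}
dt'\leq2\chi/d+o(1),\qquad\rk V_d'/I_{Z',d}\geq\delta'd/2 .
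\end{equation}

\emph{Case 1: $n\mu\to\infty$.} Take $N=2$. Since $\rho=o(d^2)$, the bundle $I_d'$ contains a form of height at most $(2+o(1))\alpha/d^2$. An irreducible factor vanishing at $x'$ defines $Z'$. The second condition in \eqref{eq-Zprime} holds because $\delta'\leq d$.

\emph{Case 2: $n\mu=O(1)$.} Here $\chi\leq\kappa=O(1)$ by \eqref{eq-sizes}. Thus $\alpha=o(d)$ and $\rho=O(d^2)$. Take $N=3$ and $j=\lfloor d/4\rfloor$. The bundle $I_j'$ contains a form of height at most $\tau:=7\alpha/j^3$. Among the non-zero forms of height at most $\tau$ vanishing at $x'$, choose $P_1$ of least degree $\delta_1\leq j$. It is irreducible, and $(\partial P_1/\partial u_k)(x')\neq0$ for some $k$.

We claim that $\delta_1\to\infty$. Let $G\subset M'_{\delta_1}$ be the largest subbundle with slopes $\geq-\tau$. It contains $P_1$ and is defined on $Y_{\CC'}$. Differentiating coefficients gives a map
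\[
V_1\to\Hom(G,V'_{\delta_1}/G),\qquad X_i\mapsto\partial/\partial s_{ki}.
\]
For $P\in G$, differentiating $P(x')=0$ gives
\begin{equation}\label{eq-diff}
\frac{\partial P}{\partial s_{ki}}(x')+x_i\frac{\partial P}{\partial u_k}(x')=0 .
\end{equation}
So the kernel of the map lies in $M_1$. Put $b=\rk V'_{\delta_1}$. The target is nef, of rank at most $b^2$ and degree at most $b^2\tau$. Thus $M_1$ has a quotient of rank at most $b^2$ and degree at most $b^2\tau-1$. By \eqref{eq-mu}, $1\leq b^2(\tau+\mu)$. Since $\tau+\mu\to0$, the claim follows.

The degree $j$ part of the coordinate ring of $\{P_1=0\}$ has dimension at least $\delta_1j^2/6$. As $\rho=o(\delta_1j^2)$, the image of $I_j'$ in it has rank at least $\delta_1j^2/7$. The largest subbundle of $I_j'$ with slopes $>-8\alpha/(\delta_1j^2)$ has corank at most $\delta_1j^2/8$ in $I_j'$. By Lemma \ref{lem-lines}, there is $P_2\in I_j'$ not divisible by $P_1$ with $\hgt P_2\leq8\alpha/(\delta_1j^2)$. Let $Z'$ be a component of $\{P_1=P_2=0\}$ through $x'$. Intersecting the closures of the two surfaces with $H^2$ gives
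\[
t'\leq j\hgt P_1+\delta_1\hgt P_2\leq15\alpha/j^2=o(1/d).
\]
A general plane section of $Z'$ consists of $\delta'$ points in a complete intersection of type $(\delta_1,j)$. These impose independent conditions on forms of every degree $\geq2j$. So in these degrees the Hilbert function of $Z'$ increases by at least $\delta'$ at each step. This proves \eqref{eq-Zprime} in Case 2.

In both cases the image of $I_d'$ in $M_d'/I_{Z',d}$ has rank at least $\delta'd/2-\rho$ and degree at least $-\alpha$. By \eqref{eq-sizes}, $\alpha\leq(\frac6{25}+o(1))d$ and $1-dt'\geq\frac{13}{25}-o(1)$. Lemma \ref{lem-bezout} gives
\[
\frac d2-\frac{\rho}{\delta'}\leq\frac{\alpha}{1-dt'}\leq\Bigl(\frac6{13}+o(1)\Bigr)d .
\]
Since $6/13<1/2$, we get $\delta'=O(\rho/d)=O(1/\mu)=O(d/\kappa)$. Also $\delta't'=o(1)$, because $\delta'=o(d)$ in Case 1 and $t'=o(1/d)$ in Case 2.

In Case 2 we project $Z'$ from $(0:0:0:1)$. It is not contracted, since the line joining this point to $x'$ has height $1$. So in both cases we have an irreducible form $R(u_0,u_1,u_2)$ vanishing at $x'$ and satisfying \eqref{eq-Z}. Since $2\delta t<1$, Lemma \ref{lem-bezout} shows that any form of degree $\delta$ and height $t$ vanishing at $x'$ is proportional to $R$. Apply this to the conjugates of $R$, first over $\CC'(Y)$, and then under the automorphisms of $\CC'$ fixing $\CC$ and the $s_{ki}$ with $k\leq2$. It follows that $R$ can be scaled to have coefficients in $K(s)$.
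\end{proof}

\subsection{Lifting the plane curve}

It remains to show that $\{R=0\}$ is the generic projection of a single curve over $K$. We check a form of the differential equations that characterize Chow forms; these go back to Cayley, see \cite{GM}.

Put $R_k=\partial R/\partial u_k$ for $0\leq k\leq2$. If $R_k$ were zero, $R$ would be a linear form in two variables vanishing at $x'$, and would have height $1$. So $R_k\neq0$, and then $R_k(x')\neq0$ by Lemma \ref{lem-bezout}. In the local ring of $K(s)[u_0,u_1,u_2]/(R)$ at $x'$, put
\[
z_{ki}=-\frac{\partial R/\partial s_{ki}}{R_k},\qquad
\nabla_{ki}=\frac{\partial}{\partial s_{ki}}+z_{ki}\frac{\partial}{\partial u_k}.
\]
Each $\nabla_{ki}$ kills $R$, so it is a derivation of this ring. Neither $z_{ki}$ nor $\nabla_{ki}$ changes when $R$ is rescaled. By \eqref{eq-diff}, $z_{ki}(x')=x_i$. Hence evaluation at $x'$ transforms $\nabla_{ki}$ into $\partial/\partial s_{ki}$. It follows that
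\begin{equation}\label{eq-cayley}
R_0R_k(z_{ki}-z_{0i}),\qquad
R_k\Bigl(\sum_is_{ki}z_{ki}-u_k\Bigr),\qquad
R_k^3\,\nabla_{kj}z_{ki}
\end{equation}
vanish at $x'$.

These are forms of degree at most $3\delta$. Their coefficients are polynomials over $\CC[s_{ki}]$ in the coefficients of $R$ and their derivatives. So they are regular at each point of $Y_{\CC'}$ at which the coefficients of $R$ are regular. Replacing $R$ by $cR$ multiplies them, modulo $R$, by $c^2$, $c$ and $c^3$. Each therefore defines a map from a line bundle of degree at least $-3t$ to some $M_m'/(R)$ with $m\leq3\delta$. As $6\delta t<1$, Lemma \ref{lem-bezout} shows that all the expressions \eqref{eq-cayley} are zero modulo $R$.

Thus $z_i:=z_{ki}$ does not depend on $k$ and is killed by every $\nabla_{kj}$. The map $(z_0:\dots:z_n)$ is a rational section of the projection. Its image is a geometrically integral curve $Z\subset\Pn$ over $K(s)$ passing through $x$. If a form $P$ satisfies $P(z)=0$, applying $\nabla_{ki}$ gives $(\partial P/\partial s_{ki})(z)=0$. So each graded piece of the ideal of $Z$ is stable under all $\partial/\partial s_{ki}$, and its reduced echelon basis has coefficients in $K$. Hence $Z$ is defined over $K$.

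The center of the projection is generic of codimension $3$, so it misses the image of the surface $\cZ$ in $\Pn$. The projection is therefore finite and birational on $\cZ$. It follows that $Z$ has degree $\delta$ and height $t$, and that it is smooth at $x$. This proves Proposition \ref{prop-curve}. \qed

\section{Proof of Theorem \ref{thm-core}}\label{section-core}

Let $Z$ be as in Proposition \ref{prop-curve}. Let $\cS$ be the minimal resolution of the normalization of $\cZ\subset\Pn\times Y$. Let $p:\cS\to Y$ be the projection, $\gamma$ the genus of its general fiber, and $\omega$ the relative canonical class. The point $x$ gives a section of $p$, also written $x$. Let $\cD$ be the horizontal part of the reduced inverse image of $D_\sigma$, and let $q$ be its degree over $Y$. Put
\[
\Omega=\omega+\cD,\qquad a'=(2\gamma-2+q)/\delta .
\]
If $a'<a$, the general fibers of $\cZ\to Y$ are among the curves defining $\bE_\sigma(a,\delta)$, and we are done. We therefore assume $a'\geq a$ along the sequence and derive a contradiction.

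\subsection{Counting degenerate fibers}

We have $H\cdot f=\delta$, $H^2=t$ and $H\cdot x=1$. A general constant projection maps $\cZ$ finitely and birationally onto a surface of class $\delta H+tf$ in $\PP^2\times Y$. The relative dualizing sheaf of that surface has class $(\delta-3)H+tf$. Its direct image on $Y$ is a sum of line bundles of degree $t$, and it contains $p_*\omega$. Also $dH+\lambda f-\cD$ is effective, and $\delta\lambda=o(1)$. Hence
\begin{equation}\label{eq-basic}
\omega\cdot H\leq2\delta t=o(1),\qquad
\cD\cdot H\leq dt+o(1),\qquad
\deg p_*\omega\leq\gamma t .
\end{equation}
The first two bounds hold in the same way on every smooth model dominating $\cZ\times_YY'$, for any cover $Y'$.

\begin{lem}\label{lem-nef}
The class $\omega+2H$ is nef.
\end{lem}
\begin{proof}
A curve $B$ in a fiber with $\omega\cdot B<0$ is a $(-1)$-curve or a smooth rational fiber. It is not contracted in $\cZ$, so $(\omega+2H)\cdot B\geq0$.

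By Fujita's theorem \cite{F}, the direct image of the relative canonical bundle of a fibered surface is nef. Apply this to the double cover of $\cS$ branched along a smooth member of $|4H|$. We see that the non-zero bundle $p_*(\omega+2H)$ is nef, so $\omega+2H$ is pseudo-effective. A horizontal curve $B$ with $(\omega+2H)\cdot B<0$ would then have $B^2<0$ and $\omega\cdot B<0$. But $B\cdot(B+\omega)$ is the degree of the discriminant of $B\to Y$, which is non-negative.
\end{proof}

In particular $-\omega^2\leq4\,\omega\cdot H+4t\leq o(1)$. Since $p$ has a section, each singular fiber has larger Euler characteristic than a smooth one \cite[III.11]{BHPV}. By Noether's formula, the number of singular fibers divided by $\sh$ is at most
\[
12\deg p_*\omega-\omega^2\leq12\gamma t+o(1)=o(a').
\]
Here we used $\gamma\leq a'\delta/2+1$, $\delta t=o(1)$ and $a'\geq1$.

The discriminant of $\cD\to Y$ has degree $\Delta:=\cD\cdot\Omega=\Omega^2-\omega^2-\omega\cdot\cD$. By the Hodge index theorem, the intersection form is negative semidefinite on classes orthogonal to $f$. Applying this to $\Omega-a'H$ gives $\Omega^2\leq2a'\,\Omega\cdot H-a'^2t$. Lemma \ref{lem-nef} gives $-\omega\cdot\cD\leq2H\cdot\cD$. Moreover $dt\leq2a'/d+o(1)=o(a')$. Therefore
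\begin{equation}\label{eq-Delta}
\Delta\leq a'(2d-a')t+o(a').
\end{equation}
Write $\Delta=\Delta_0+\Delta_1$, where $\Delta_0$ is the contribution of the points of $T_0$. The section $x$ meets $\cD$ only over $T_0$. So Proposition \ref{prop-MW} gives
\begin{equation}\label{eq-psi}
\psi(\cD)\leq\chi+\Delta_1+o(a').
\end{equation}
We may assume that $a/d$ converges.

\subsection{The case $a/d\to0$}

Here $dt=o(1)$. So $\psi:=\psi(\cD)\leq\chi+o(a')$, and in particular $\psi=O(a')$.

Let $\widetilde\cC$ be the minimal resolution of the stable model of the generic fiber of $(\cS,\cD)$, over a cover $Y'$. Take a smooth model $\cS'$ dominating $\widetilde\cC$ and $\cZ\times_YY'$. Let $\Omega'$ and $\tilde x$ be the pull-backs to $\cS'$ of $\omega_{\widetilde\cC/Y'}(\cD)$ and of the section $x$ of $\widetilde\cC$. Then $\Omega'$ is nef, and
\[
\Omega'\cdot\tilde x=\psi,\qquad-\tilde x^2\leq\psi,\qquad h':=H\cdot\tilde x\geq1 .
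\]
The marked divisor is smooth on $\widetilde\cC$. So the sum of $\omega_{\cS'/Y'}$ and its strict transform exceeds $\Omega'$ by an effective divisor. By \eqref{eq-basic}, $0\leq\Omega'\cdot H\leq o(1)$.

The classes $B_1=\Omega'-a'H$ and $B_2=\tilde x-H/\delta$ are orthogonal to $f$. They satisfy
\begin{gather*}
-B_1^2\leq2a'\,\Omega'\cdot H=o(a'),\qquad-B_2^2\leq\psi+2h'=O(a'h'),\\
B_1\cdot B_2=\psi-a'h'+o(a').
\end{gather*}
The Cauchy--Schwarz inequality gives $\psi\geq(1-o(1))a'h'$. Hence $\chi\geq(1-o(1))a'\geq(1-o(1))a$, contrary to \eqref{eq-bad}.

\subsection{The case $\lim a/d>0$}

Here $\delta=O(1)$, $t=O(1/d)$ and $a'=q/\delta+O(1)\leq d+O(1)$.

We first estimate $\cD\cdot x$. The class $H+f-x$ is effective, as one sees from the form $\ell_0(x)\ell_1-\ell_1(x)\ell_0$ with $\ell_0,\ell_1\in V$ general. By Lemma \ref{lem-nef},
\begin{align*}
-x^2&=\omega\cdot x\leq(\omega+2H)\cdot(H+f)=O(1),\\
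-\cD^2&\leq\omega\cdot\cD\leq(\omega+2H)\cdot(dH+\lambda f)=O(1).
\end{align*}
Thus $B_1=\cD-(q/\delta)H$ and $B_2=x-H/\delta$ satisfy $-B_1^2=O(d)$ and $-B_2^2=O(1)$. Also $B_1\cdot B_2=\cD\cdot x-a'+O(1)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-Dx}
\cD\cdot x=a'+o(d).
\end{equation}

Let $\Gamma\subset\cS$ be the pull-back of a general cubic hypersurface. It is reduced and horizontal, it has no component in common with $\cD+x$, and it avoids the points $x(y)$ with $y\in T_0$. Marking $\Gamma$ adds at most $\sh\,\Gamma\cdot(\Gamma+\omega+\cD+x)=O(\sh)$ points of bad reduction. So, as in \eqref{eq-psi},
\begin{equation}\label{eq-psi2}
\psi(\cD+\Gamma)\leq\chi+\Delta_1+o(d).
\end{equation}

\begin{lem}\label{lem-compare}
$\psi(\cD+\Gamma)\geq\cD\cdot x-\Delta_0$.
\end{lem}
\begin{proof}
Work over a cover $Y'$ on which $\cD$ splits into sections $P_i$ and the stable models $\cC_1$ for $\Gamma+x$ and $\cC_2$ for $\cD+\Gamma+x$ exist. Both models are smooth along $x$. Near $x$, the map from the minimal resolution of $\cC_2$ to $\cC_1$ is a sequence of point blow-ups. It separates $x$ from every $P_i$, and each blow-up centered on $x$ lowers $x^2$. Hence
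\[
\psi(\cD+\Gamma)\geq\psi(\Gamma)+\sum_{y\in Y'}\max_i\,(x\cdot P_i)_{\cC_1,y},\qquad\psi(\Gamma)\geq0 .
\]

Let $y$ lie over $T_0$. The surface $\cS\times_YY'$ is smooth over $Y'$ at $x(y)$, and this point is not on $\Gamma$. So there is a log resolution of $\Gamma+x$ and the fiber over $y$ that is an isomorphism near $x(y)$. Near $y$, the stable model $\cC_1$ is the relative log canonical model of this resolution, with the reduced fiber included in the boundary. Thus $\cS\times_YY'\dashrightarrow\cC_1$ is a morphism at $x(y)$. It follows that $(x\cdot P_i)_{\cC_1,y}$ is at least the intersection number $m_i$ of $x$ and $P_i$ at $x(y)$ on $\cS\times_YY'$.

Suppose that $m_1$ is the largest of the $m_i$. For $i\neq1$, the intersection number of $P_1$ and $P_i$ at $x(y)$ is at least $m_i$. So $\sum_{i\neq1}m_i$ is at most the contribution of $y$ to the discriminant. Summing over $y$ proves the lemma.
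\end{proof}

Combining \eqref{eq-Dx}, \eqref{eq-psi2}, Lemma \ref{lem-compare} and \eqref{eq-Delta}, we get
\[
a'\leq\chi+a'(2d-a')t+o(d).
\]
Pass to a subsequence along which $a'/d\to v\leq1$ and $\chi/d\to w$. By \eqref{eq-Z},
\[
v\leq w+2wv(2-v)=w\,\Theta(v).
\]
Put $v_0=\lim a/d$, so that $0<v_0\leq v$. Then $w\geq v/\Theta(v)\geq v_0/\Theta(v_0)$. But \eqref{eq-bad} gives $w\leq v_0/(\Theta(v_0)+\epsilon)$. This contradiction proves Theorem \ref{thm-core}. \qed

\section{Proof of Theorem \ref{thm-main} and Corollary \ref{cor-main}}\label{section-main}

We return to the notation of the introduction.

\subsection{Proof of Theorem \ref{thm-main}}

We prove the theorem for every generic $\sigma$. If it fails for some $\epsilon$, then for each $A=1,2,\dots$ there are data with $d\geq A$ and a curve $Y$ violating (i), (ii) and (iii). The failure of (ii) gives $\sh>0$ and $d\lambda<1/A$. We have
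\[
\chi\,h(Y)=N^{(1)}_\emptyset(D_\sigma,Y)+d_C(Y)+2g(C),\qquad
N^{(1)}_\emptyset\leq N^{(1)}_S+|S| .
\]
So the failure of (i) gives the last condition in \eqref{eq-bad}. Theorem \ref{thm-core} now contradicts the failure of (iii) as soon as $A\geq b$. \qed

\subsection{Proof of Corollary \ref{cor-main}}

\begin{lem}\label{lem-proper}
If the general fiber of $D_\sigma\to C$ is smooth and $a\leq d-n-1$, then $\bE_\sigma(a,b)\neq X$.
\end{lem}
\begin{proof}
The curves defining $\bE_\sigma(a,b)$ have bounded degree. So they form finitely many families that admit simultaneous normalization and on which the reduced inverse image of $D_\sigma$ is \'etale over the base. Suppose that one of these families dominates $X$. Then an $(n-1)$-dimensional subfamily dominates a general fiber $\Pn$. Pull back logarithmic $n$-forms and restrict to a general member $\Gamma$. This gives $(d-n-1)\deg\Gamma\leq2g(\widetilde\Gamma)-2+|\nu_\Gamma^{-1}(D_\sigma)|$, a contradiction.
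\end{proof}

Since $N_S^{(1)}+d_C\geq0$, case (ii) of Theorem \ref{thm-main} is absorbed in the additive constant. For (1), take $a=2$ and $\epsilon=1/2$, and note that $\Theta(2/d)\leq3/2$ for $d\geq16$. For (2), take $a=d-n-1$. For (3), take $a=d-n-1$ and let $A$ be the constant for $\epsilon/2$. Put $\theta=\min\{\epsilon/8,2/A\}$. Then $n+2\leq d\leq(1+\theta)n$ implies $d\geq2/\theta\geq A$ and $\Theta(a/d)\leq1+4\theta\leq1+\epsilon/2$. \qed

\section{Some Remarks}\label{section-remarks}

\subsection{Exceptional sets and the coefficient}

The next proposition explains the definition of $\bE_\sigma(a,b)$, and shows that $d-n-1$ is the largest possible coefficient.

\begin{prop}\label{prop-sharp}
Let $a>0$ and $c\in\mathbb R$, and consider the inequality
\begin{equation}\label{eq-test}
a\,h(Y)\leq N^{(1)}_\emptyset(D_\sigma,Y)+d_C(Y)+c .
\end{equation}
\begin{enumerate}
\item Let $Z\not\subset D_\sigma$ be a rational curve of degree $\delta$ in $\Pn$ over $\overline{\CC(C)}$. Suppose that its normalization has $q$ points over $D_\sigma$, and that $q-2<a\delta$. Then infinitely many points of $Z$ violate \eqref{eq-test}.
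\item If $a>d-n-1$, the curves violating \eqref{eq-test} are Zariski dense in $X$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Adding points if necessary, we may assume $q\geq2$. Over a finite cover $C'$ of $C$, choose a coordinate on the normalization of $Z$ for which the $q$ points are rational and include $0$ and $\infty$. Let $\varphi$ be a non-constant function on $C'$. The point $\varphi^m$ defines a map $C'\to\Pn$ of degree $m\deg\varphi+O(1)$. At most $(q-2)m\deg\varphi+O(1)$ points of $C'$ map to $D_\sigma$ when $\delta=1$. For general $\delta$ the count of points is the same, and the degree is $\delta m\deg\varphi+O(1)$ instead. By the logarithmic Riemann--Hurwitz formula, passing from $C'$ to its image in $X$ does not increase $N^{(1)}_\emptyset+d_C$. So \eqref{eq-test} fails for large $m$.

(2) Let $F$ be the equation of $D_\sigma$ over $\overline{\CC(C)}$, and let $y$ be a point with $F(y)\neq0$. The first $\min\{n,d\}$ of the polars $F,\partial_yF,\partial_y^2F,\dots$ have a common zero $z$. The line through $y$ and $z$ meets $D_\sigma$ in at most $\max\{1,d-n+1\}$ points. Apply (1) to these lines.
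\end{proof}

\subsection{What remains open}\label{subsection-open}

One would like the factor $1+\epsilon$ in Corollary \ref{cor-main} (2), for every fixed $(n,d)$ and every $\epsilon>0$, with no bound on $e$. We fall short of this in two ways.

First, Section \ref{section-curve} needs $d$ to be large in terms of $\epsilon$. For the same reason Corollary \ref{cor-main} (1) leaves out finitely many pairs, and for $d=n+2$ we obtain \eqref{eq-abe} only with $(1-\epsilon)h(Y)$ on the left and $n$ large.

Second, Proposition \ref{prop-MW} charges one unit for each fiber in which two points of $Z\cap D_\sigma$ collide. When $d-n$ is comparable to $d$, our bound \eqref{eq-Delta} for these fibers is of the same order as the main term. The elementary inequality \eqref{eq-trivial} gives the coefficient $d-2n-1$, which is asymptotically optimal as $d/n\to\infty$. So for large $d$ the loss matters only when $d/n$ stays away from both $1$ and $\infty$.

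\end{document}
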